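\documentclass[11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\Prob{\mathrm{I\!Pr}}
\def\Exp{\mathrm{I\!E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\cost{\mathrm{cost}}
\def\ME{\mathrm{ME}}
\def\SE{\mathrm{SE}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}

\title{Strategyproof Regression beyond Linear Costs and Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study regression games, in which each of $n$ strategic agents reports the label of a publicly known point, and a mechanism without payments fits a model with $d$ parameters to the reports. An agent's cost is a nondecreasing function of his prediction error. Huang et al.\ recently proved that the best approximation ratio of a randomized strategyproof mechanism for {\sc Squared Error} is below $2$ if this function is linear, and is $d+1$ if it is quadratic. We ask which other cost functions, and which other objectives, admit a ratio independent of $d$.

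For {\sc Max Error}, our tool is the idea of equalizing expected costs, introduced by Fotakis and Tzamos for Facility Location. It leads to a mechanism, called {\sc Equal Shift}, that is group strategyproof for any given concave cost function and has a ratio of $2$ for {\sc Max Error}. This holds for every closed hypothesis class with an intercept, convex or not, and no smaller constant is possible for linear regression. For {\sc Squared Error}, we determine the best ratio, up to a constant factor, in terms of the \emph{steepness} $\kappa$ of the costs, which measures how far they are from being subadditive. The answer is $\Theta(\min\{\kappa,d\})$. The upper bound comes from a mechanism, called {\sc Pin and Sample}, that allows the agents to have different and private cost functions, while the lower bound holds for one public cost function. In particular, a single mechanism is strategyproof for all concave costs at once and has a ratio of at most $60$ in every dimension. The best previous bound for such costs was $d+1$.
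\end{abstract}

{\bf Keywords:} Algorithmic Mechanism Design; Linear Regression; Leverage Scores

\pagestyle{plain}

\section{Introduction}
\label{s:intro}

In a \emph{regression game}, a principal fits a model to data supplied by $n$ strategic \emph{agents}. Each agent is associated with a public feature vector and knows a private real label. A standard example is a retailer that allocates stock according to a demand model, fitted to figures reported by its store managers \cite{DFP10}. A (deterministic or randomized) \emph{mechanism} collects the reported labels and selects a model from a given \emph{hypothesis class}.

Each agent cares only about the prediction at his own point. If it misses his label by $z$, he suffers a \emph{cost} $c(z)$, where $c$ is nondecreasing. Under least squares, an agent can pull the model towards his label by exaggerating. We therefore ask for mechanisms that are \emph{strategyproof}, so that no agent lowers his expected cost by lying, or \emph{group strategyproof}, so that no coalition lowers the expected cost of all its members. The principal wants an accurate model. Accuracy is measured either by {\sc Squared Error}, the sum of the squared errors, or by {\sc Max Error}, the largest error. The question is how much accuracy must be given up for strategyproofness, and whether this loss has to grow with the number $d$ of parameters.

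\smallskip\noindent{\bf Previous Work.}
If the hypothesis class consists of the constant functions, we obtain the location of one facility on the line, whose approximability was first studied by Procaccia and Tennenholtz \cite{PT09}. For linear costs, the best ratio is $2$ for deterministic and $3/2$ for randomized mechanisms, both for {\sc Max Error} \cite{PT09} and for {\sc Squared Error} \cite{FW13}. Feldman and Wilf \cite{FW13} proposed other individual cost functions and other norms as directions for further work, and Feigenbaum et al.\ \cite{FSY17} treated $L_p$ norms on the line.

Strategyproof regression in higher dimensions goes back to Perote and Perote-Pe\~na \cite{PP04} and to Dekel et al.\ \cite{DFP10}. The latter proved that minimizing the sum of absolute errors over a convex class, with suitable tie-breaking, is group strategyproof. Chen et al.\ \cite{CPPS18} found further deterministic mechanisms and raised the question of their efficiency for {\sc Squared Error}. The best bounds that they obtained were a lower bound of $2$ and an upper bound linear in $n$.

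The closest work to ours is that of Huang et al.\ \cite{HPMTC26}, who answered this question. They gave a deterministic group strategyproof mechanism with ratio $d+1$, and proved that it is optimal even among universally strategyproof randomized mechanisms. For strategyproofness in expectation, they showed that the best ratio is still $d+1$ for $c(z)=z^2$, but drops to
\[ \rho_d = 2-\frac{1}{\lceil d/2\rceil+1} \]
for $c(z)=z$ (see also Fig.~\ref{fig:summary}).

\begin{figure}[t]
\centerline{\begin{tabular}{c}
{\sc Max Error}\\
\begin{tabular}{|l|c|c|}\hline
 & Linear cost & Any given concave cost\\ \hline
Deterministic\ \ & \ \ $\mathbf{\Omega(\sqrt d)}$ [{\bf here}]\ \ & $\mathbf{\Omega(\sqrt d)}$ [{\bf here}]\\ \hline
Randomized & $[\boldsymbol{\rho_d},\mathbf{2}]$ [{\bf here}] & $[\boldsymbol{\rho_d},\mathbf{2}]$ [{\bf here}]\\ \hline
\end{tabular}\medskip\\
{\sc Squared Error}\\
\begin{tabular}{|l|c|c|c|c|}\hline
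 & Linear cost & Concave costs & Steepness $\kappa$ & Quadratic cost\\ \hline
Deterministic\ \ & $d+1$ \cite{HPMTC26} & $d+1$ \cite{HPMTC26} & $d+1$ \cite{HPMTC26} & $d+1$ \cite{HPMTC26}\\ \hline
Randomized & $\rho_d$ \cite{HPMTC26} & \ $[\rho_d,\mathbf{60}]$ [{\bf here}]\ & \ $\boldsymbol{\Theta(\min\{\kappa,d\})}$ [{\bf here}]\ & $d+1$ \cite{HPMTC26}\\ \hline
\end{tabular}
\end{tabular}}
\caption{\label{fig:summary}Best approximation ratios for linear regression with $d$ parameters, one of which is an intercept. An entry for a class of cost functions refers to the worst case over the class. Intervals give a lower and an upper bound. New bounds are in bold.}
\end{figure}

\smallskip\noindent{\bf Motivation and Contribution.}
These results leave two questions open. The first is whether a ratio independent of the dimension is a peculiarity of least squares. A principal who must guarantee the accuracy of every prediction cares about {\sc Max Error}, and for this objective we know of no earlier bound that is independent of both $n$ and $d$.

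The second question is whether such a ratio is a peculiarity of the linear cost. A principal rarely knows how the agents evaluate errors, and a mechanism tuned to linear costs can fail badly for other costs. For example, the optimal mechanism of \cite{FW13} for $d=1$ outputs the mean of the reports or a uniformly random report, each with probability $1/2$. Consider an agent with $c(z)=\min\{z,1\}$ at distance $1$ from the mean. By exaggerating his report by $n$, he moves the mean to his label. He gains $1/2$ and loses only $1/(2n)$. For concave costs, the best guarantee so far has been the deterministic ratio of $d+1$.

We answer both questions, the first using an idea of Fotakis and Tzamos \cite{FT16}. Their {\sc Equal Cost} mechanism for $k$-Facility Location first solves the minimax problem exactly. It then perturbs the solution by a lottery under which all agents have the same expected cost, so that whatever an agent gains from moving the solution in some outcomes, he loses in others.

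{\sc Equal Shift} (Section~\ref{s:shift}) applies this lottery to the intercept of the minimax fit. For any given concave cost, it is group strategyproof and has a ratio of $2$ for {\sc Max Error}. The mechanism is a direct transfer of {\sc Equal Cost}. What makes it general is that the analysis needs only the freedom to add a constant to all predictions. It thus covers nonconvex classes, and also Facility Location with any number of facilities and arbitrary capacities (Section~\ref{s:applications}). In Section~\ref{s:limitations}, we show that no randomized mechanism for linear regression has a ratio below $\rho_d$ for {\sc Max Error}, so $2$ is the best dimension-free constant. Deterministic mechanisms have a ratio of $\Omega(\sqrt d)$.

Our main result concerns {\sc Squared Error}. We say that $c$ has \emph{steepness at most $\kappa$} if
\[ c(a+b)\le c(a)+\kappa\,c(b)\qquad\text{for all } a,b\ge0\,. \]
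Concave costs have steepness $1$, and the quadratic cost has infinite steepness. We prove that the best ratio for costs of steepness at most $\kappa$ lies between $\min\{\kappa,d\}/7$ and $\min\{60\kappa,d+1\}$. Up to a constant factor, this fills in the whole range between the two cases of \cite{HPMTC26}.

For {\sc Squared Error}, a common shift large enough to equalize all costs is too expensive. {\sc Pin and Sample} (Section~\ref{s:pin}) instead balances gains against losses separately for each agent. It fits the reports of a random set of agents exactly, and uses a second random sample to fit the remaining degrees of freedom. An agent in the second sample may profit from a lie, while an agent in the first set pays for it in full. The main technical step (Lemma~\ref{l:sample}) is a linear estimator with constant expected error, on which each agent has influence with probability at most a constant times his leverage score.

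\smallskip\noindent{\bf Other Related Work.}
Hossain and Shah \cite{HS20} studied the equilibria of regression algorithms that are not strategyproof. The first step of {\sc Pin and Sample} is the sequential sampler for determinantal processes \cite{HKPV06}, stopped early. When run to the end, it is volume sampling, whose ratio of $d+1$ is due to Derezi\'nski and Warmuth \cite{DW17}. Independent leverage score sampling needs $\Theta(d\log d)$ labels for a constant ratio (see e.g., \cite{DWH18}). Chen and Price \cite{CP19} and Chkifa and Dolbeault \cite{CD24} showed that $O(d)$ labels suffice with other schemes. For our purposes, a bound on the total number of labels is not enough, since the incentive constraints require a bound for every single agent.

\section{Notation, Definitions, and Preliminaries}
\label{s:prelim}

We write $\one\in\reals^n$ for the all-ones vector, $\one_i$ for the $i$-th unit vector, and $\|\cdot\|$ for the Euclidean norm. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. If $P$ is the orthogonal projection onto a subspace $W\subseteq\reals^n$, the number $P_{ii}=\|P\one_i\|^2$ is the \emph{leverage score} of $i$ in $W$. The leverage scores sum to $\dim W$.

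\smallskip\noindent{\bf Instances.}
Agent $i\in\{1,\ldots,n\}$ has a private label $y_i\in\reals$, and $y=(y_1,\ldots,y_n)$ is the \emph{profile}. Since the features are public, we identify a model with its vector $f\in\reals^n$ of predictions, and a hypothesis class with a nonempty closed set $\F\subseteq\reals^n$. The class \emph{has an intercept} if $f+t\one\in\F$ for all $f\in\F$ and $t\in\reals$. In \emph{linear regression with $d$ parameters}, $\F$ is a linear subspace $V$ of dimension at most $d$, namely the column space of the feature matrix. All our lower bounds use subspaces with an intercept.

\smallskip\noindent{\bf Mechanisms and Costs.}
A mechanism $F$ for $\F$ maps each profile $y$ to a random vector $F(y)\in\F$. A \emph{cost function} is a nondecreasing function $c:\reals_{\ge0}\to\reals_{\ge0}$ with $c(0)=0$. If agent $i$ has label $y_i$ and the reported profile is $y'$, his expected cost is
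\[ \cost(y_i,F(y'))=\Exp\big[c(|y_i-F_i(y')|)\big]\,. \]
For an integer $\kappa\ge1$, we let $\C_\kappa$ be the class of cost functions of steepness at most $\kappa$. The class $\C_1$ consists of the subadditive cost functions, and so contains all concave ones. The class $\C_\kappa$ contains every cost function whose slopes lie within a factor of $\kappa$ of each other.

\smallskip\noindent{\bf Approximation Ratio.}
We let $\ME^*(y)=\min_{f\in\F}\|y-f\|_\infty$ and $\SE^*(y)=\min_{f\in\F}\|y-f\|^2$. A mechanism has ratio $\rho$ for {\sc Max Error} if $\Exp\|y-F(y)\|_\infty\le\rho\,\ME^*(y)$ for all $y$. It has ratio $\rho$ for {\sc Squared Error} if $\Exp\|y-F(y)\|^2\le\rho\,\SE^*(y)$ for all $y$.

\smallskip\noindent{\bf Strategyproofness and Group Strategyproofness.}
A mechanism $F$ is \emph{strategyproof} for $c$ if for all $y$, all agents $i$, and all $\delta\in\reals$,
\[ \cost(y_i,F(y))\le\cost(y_i,F(y+\delta\one_i))\,. \]
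It is \emph{group strategyproof} if for every nonempty set $S$ of agents and all profiles $y,y'$ that agree outside $S$, some $i\in S$ has $\cost(y_i,F(y))\le\cost(y_i,F(y'))$. It is \emph{strongly group strategyproof} if every such deviation that strictly benefits a member of $S$ strictly harms another member. A mechanism that is strategyproof for every function in a class remains so if each agent has his own private cost function from that class.

\section{The {\sc Equal Shift} Mechanism}
\label{s:shift}

Throughout this section, $\F$ is any hypothesis class with an intercept, and $c$ is a continuous concave cost function, public and common to all agents. Given a profile $y$, {\sc Equal Shift} proceeds as follows:

\begin{description}
\item[Step 1] It computes $\ell=\ME^*(y)$ and a model $f^*\in\F$ with $\|y-f^*\|_\infty=\ell$. Ties are broken arbitrarily.
\item[Step 2] It draws $X\in[-\ell,\ell]$ from a distribution $\mu_\ell$ for which $\Exp[c(|z-X|)]$ takes the same value at all $z\in[-\ell,\ell]$.
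\item[Step 3] It outputs $f^*+X\one$.
\end{description}

The next theorem collects the guarantees of the mechanism. We construct $\mu_\ell$ first, and then treat the incentives and the ratio in turn.

\begin{theorem}\label{th:shift}
For every hypothesis class with an intercept and every continuous concave cost function $c$, {\sc Equal Shift} is group strategyproof and has a ratio of $2$ for {\sc Max Error}. It is strongly group strategyproof if $c$ is strictly concave. Under truthful reports, all agents have the same expected cost, which is at most $c(\ME^*(y))$.
\end{theorem}

\subsection{Constructing the Random Shift}

For piecewise linear $c$, the distribution $\mu_\ell$ is obtained in \cite{FT16} from a system of linear equations. For general $c$, we use the energy argument of classical potential theory (see \cite{Bjo56}, and \cite{GSS12} for an equivalent equation in mathematical finance).

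\begin{lemma}\label{l:equalizer}
For every $\ell\ge0$, there are a symmetric distribution $\mu_\ell$ on $[-\ell,\ell]$ and a number $C(\ell)$ such that the function
\[ \varphi_\ell(z)=\int c(|z-t|)\,d\mu_\ell(t) \]
equals $C(\ell)$ on $[-\ell,\ell]$ and is an even function that is nondecreasing in $|z|$. Moreover, $C(\ell)$ is nondecreasing in $\ell$.
\end{lemma}

\begin{proof}
Let $C(\ell)$ be the maximum of $\iint c(|s-t|)\,d\mu(s)\,d\mu(t)$ over all distributions $\mu$ on $[-\ell,\ell]$. The maximum is attained by weak compactness, and is clearly nondecreasing in $\ell$. Let $\mu$ be a maximizer, and let $\varphi(z)=\int c(|z-t|)\,d\mu(t)$.

For $z\in[-\ell,\ell]$, we compare $\mu$ with the distribution that equals $z$ with probability $\epsilon$ and follows $\mu$ otherwise. This gives
\[ (1-\epsilon)^2C(\ell)+2\epsilon(1-\epsilon)\varphi(z)\le C(\ell)\,, \]
and letting $\epsilon\to0$ yields $\varphi(z)\le C(\ell)$. Since $\varphi$ is continuous and $\int\varphi\,d\mu=C(\ell)$, we have $\varphi=C(\ell)$ on the support of $\mu$.

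If $a<b$ are points of the support with no point of the support between them, then $\varphi$ is concave on $[a,b]$, and hence at least $C(\ell)$ there. To the left and to the right of the whole support, $\varphi$ does not decrease as we move away from it. Therefore, $\varphi=C(\ell)$ on all of $[-\ell,\ell]$.

We let $\mu_\ell$ be the average of $\mu$ and its reflection. Then $\varphi_\ell(z)=(\varphi(z)+\varphi(-z))/2$ is even and equals $C(\ell)$ on $[-\ell,\ell]$. It is nondecreasing on $[\ell,\infty)$ because $c$ is nondecreasing.
\qed\end{proof}

\subsection{Establishing Group Strategyproofness}

Let $y$ be the true profile and let $\ell=\ME^*(y)$. Under truthful reports, agent $i$ has expected cost $\varphi_\ell(y_i-f^*_i)=C(\ell)$. Suppose that a coalition $S$ deviates, and that Step~1 now returns $\ell'$ and $f'$. The expected cost of agent $i$ becomes $\varphi_{\ell'}(y_i-f'_i)$. As in \cite{FT16}, we distinguish two cases.

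\smallskip\noindent{\em Case where $\ell'\ge\ell$.}
By Lemma~\ref{l:equalizer}, every agent now has expected cost at least $C(\ell')\ge C(\ell)$, and nobody gains.

\smallskip\noindent{\em Case where $\ell'<\ell$.}
Since $f'\in\F$, some agent $i$ has $|y_i-f'_i|\ge\ell$. His report is within $\ell'$ of $f'_i$, so he has lied and belongs to $S$. His expected cost is at least
\begin{equation}\label{eq:reciprocity}
\varphi_{\ell'}(\ell)\ \ge\ \int\varphi_{\ell'}\,d\mu_\ell\ =\ \int\varphi_\ell\,d\mu_{\ell'}\ =\ C(\ell)\,.
\end{equation}
The inequality holds because $\varphi_{\ell'}$ is nondecreasing in $|z|$. The first equality follows by exchanging the order of integration, and the second holds because $\mu_{\ell'}$ is supported in $[-\ell,\ell]$. Thus agent $i$ does not gain, and the mechanism is group strategyproof.

Now let $c$ be strictly concave, and hence strictly increasing. Then $\varphi_{\ell'}(z)<\varphi_{\ell'}(\ell)$ for all $|z|<\ell$. Also, $\mu_\ell$ gives positive probability to $(-\ell,\ell)$, since otherwise $\varphi_\ell(0)=c(\ell)>c(2\ell)/2=\varphi_\ell(\ell)$. So the inequality in (\ref{eq:reciprocity}) is strict, and agent $i$ is harmed. This proves strong group strategyproofness.

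\subsection{Approximation Ratio}

For every value of $X$, we have $\|y-f^*-X\one\|_\infty\le\ell+|X|\le2\ell$. The common expected cost is $C(\ell)=\varphi_\ell(0)\le c(\ell)$. This completes the proof of Theorem~\ref{th:shift}.

\section{Applications}
\label{s:applications}

We give three examples of classes to which Theorem~\ref{th:shift} applies.

\smallskip\noindent{\em Linear Regression.}
Here Step~1 is a linear program, which finds the thinnest vertical strip around a hyperplane that contains the data. For $c(z)=z$, the shift is $\ell$ or $-\ell$ with equal probability. The mechanism then outputs one of the two hyperplanes that bound the strip, chosen by a fair coin.

\smallskip\noindent{\em Nonconvex Classes.}
The models with an intercept and at most $s$ other nonzero coefficients form a finite union of subspaces. So do the regression trees with at most $s$ leaves. Both classes are closed and have an intercept, so the theorem applies, although they do not meet the convexity assumption of \cite{DFP10}. Step~1 may be computationally hard for such classes.

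\smallskip\noindent{\em Capacitated Facility Location.}
In the model of Aziz et al.\ \cite{ACLLW20}, a mechanism places $k$ facilities on the line and assigns each agent to one of them, subject to given capacities. Let $f_i$ be the location of the facility assigned to agent $i$. The feasible vectors $f$ form a union of subspaces, one for each feasible assignment, and each subspace contains $\one$. Hence {\sc Equal Shift} is group strategyproof for all $k$ and all capacities of total at least $n$. It approximates the maximum cost within a factor of $2$, since $c(2\ell)\le2c(\ell)$. It approximates the total cost within a factor of $n$, since every solution has an agent of cost at least $c(\ell)$.

\section{Limitations}
\label{s:limitations}

\subsection{The Hard Instance}

All our lower bounds use one class. Given $d$, we let $t=\lceil d/2\rceil$ and $n=2t$, and we consider the subspace of all $f\in\reals^n$ with $\sum_i(-1)^if_i=0$. It contains $\one$ and has dimension $n-1\le d$. Negating the labels and the predictions of the odd agents changes no cost and no objective, so we may work instead with
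\[ V^*=\Big\{f\in\reals^n:\ \textstyle\sum_if_i=0\Big\}\,. \]
We call $R=\sum_iy_i$ the \emph{total} of the profile $y$. For a mechanism $F$, the error vector $e(y)=y-F(y)$ always has $\sum_ie_i(y)=R$. Moreover, $\ME^*(y)=|R|/n$ and $\SE^*(y)=R^2/n$.

The following lemma averages the incentive constraints over the profiles with a given total.

\begin{lemma}\label{l:average}
Let $F$ be a mechanism for $V^*$ that is strategyproof for $c$, and let $u(y)=\sum_i\Exp[c(|e_i(y)|)]$. Suppose that for each integer $R\ge0$, we have $u(y)\le B(R)<\infty$ for all $y\in\ints^n$ with total $R$. Then there are numbers $U(R)\in[0,B(R)]$ with the following property. If $R\ge1$ and $\alpha,\beta\in\reals$ satisfy
\[ \sum_i\Exp[c(|e_i(y)-1|)]\le\alpha\,u(y)+\beta\quad\text{for all } y\in\ints^n \text{ with total } R\,, \]
then $U(R-1)\le\alpha\,U(R)+\beta$.
\end{lemma}

\begin{proof}
Let $u_i(y)=\Exp[c(|e_i(y)|)]$. At the profile $y-\one_i$, agent $i$ could report $y_i$, so strategyproofness gives
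\begin{equation}\label{eq:ic}
u_i(y-\one_i)\le\Exp[c(|e_i(y)-1|)]\,.
\end{equation}
Let $Y_M(R)$ be the set of integer profiles with total $R$ and $y_1,\ldots,y_{n-1}\in\{1,\ldots,M\}$, and let $U_M(R)$ be the average of $u$ over $Y_M(R)$. The set $Y_M(R)-\one_i$ has the same size as $Y_M(R-1)$ and contains all but at most a $1/M$ fraction of it. Summing (\ref{eq:ic}) over $i$ and averaging over $Y_M(R)$, we obtain
\[ U_M(R-1)-nB(R-1)/M\le\alpha\,U_M(R)+\beta\,. \]
By a diagonal argument, there is a sequence $M\to\infty$ along which $U_M(R)$ converges for every $R$. We let $U(R)$ be the limit.
\qed\end{proof}

\subsection{Linear Costs and {\sc Max Error}}

We first show that the constant $2$ in Theorem~\ref{th:shift} cannot be improved. The bound coincides with the one proved in \cite{HPMTC26} for {\sc Squared Error}.

\begin{lemma}\label{l:lb-max}
Every mechanism for $V^*$ that is strategyproof for $c(z)=z$ has a ratio of at least $\rho_d=2-1/(t+1)$ for {\sc Max Error}.
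\end{lemma}

\begin{proof}
Suppose that the ratio is $\rho<\rho_d$. Then Lemma~\ref{l:average} applies with $B(R)=\rho R$.

Consider any vector $e$ with $\sum_ie_i=R>n$. Let $p$ be the number of its coordinates that are at least $1$, and let $-\eta R$ be the sum of its negative coordinates. Then $\|e\|_1=(1+2\eta)R$, and
\[ \Delta(e):=\sum_i|e_i-1|-\Big(1-\frac1R\Big)\|e\|_1\ \le\ n-2p+1+2\eta\,. \]
The $p$ large coordinates sum to at least $(1+\eta)R-n\ge(1+\eta)(R-n)$. Hence $p\ge1$, and
\[ \frac{n\|e\|_\infty}{R-n}\ \ge\ \frac{(1+\eta)n}{p}\ \ge\ \frac np+\eta\,. \]
Since $p$ is an integer, $(p-t)(p-t-1)\ge0$, which rearranges to $n/p\ge2+(n-2p)/(t+1)$. Using also that $t+1\ge2$, we get
\[ \frac{n\|e\|_\infty}{R-n}\ \ge\ 2+\frac{n-2p+2\eta}{t+1}\ \ge\ \rho_d+\frac{\Delta(e)}{t+1}\,. \]

For $e=e(y)$, the expectation of the left-hand side is at most $\rho R/(R-n)$. So there is a $\gamma>0$ such that $\Exp[\Delta(e(y))]\le-\gamma$ whenever the total $R$ is large enough. By Lemma~\ref{l:average}, $U(R-1)\le(1-1/R)\,U(R)-\gamma$ for all large $R$, that is,
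\[ \frac{U(R)}{R}-\frac{U(R-1)}{R-1}\ \ge\ \frac{\gamma}{R-1}\,. \]
Thus $U(R)/R$ tends to infinity, which contradicts $U(R)\le\rho R$.
\qed\end{proof}

\subsection{Steep Cost Functions}

Next, we show that the ratio for {\sc Squared Error} must grow with the steepness, even if the mechanism knows the cost function.

\begin{lemma}\label{l:lb-steep}
For every integer $\kappa\ge1$, there is a $c\in\C_\kappa$ such that every mechanism for $V^*$ that is strategyproof for $c$ has a ratio of at least $\min\{\kappa,d\}/7$ for {\sc Squared Error}.
\end{lemma}

\begin{proof}
Every ratio is at least $1$, so we may assume that $L=\kappa-1\ge1$. Let $h(x)=x^2/2$ for $|x|\le L$, and $h(x)=L|x|-L^2/2$ otherwise. We take $c(z)=z+h(z)$. Its slope lies in $[1,\kappa]$, so $c\in\C_\kappa$.

Let $F$ be strategyproof for $c$ and have a finite ratio $\rho$. On profiles with total $R\ge0$, we have $\Exp\|e\|^2\le\rho R^2/n$, and hence $\Exp\|e\|_1\le\sqrt\rho\,R$. So Lemma~\ref{l:average} applies with $B(R)=\sqrt\rho\,R+\rho R^2/(2n)$.

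The derivative $h'$ is $1$-Lipschitz. It also satisfies $h'(x)\ge x-x^2/(4L)$, because $h'(x)\ge x$ for $x\le L$, and $h'(x)=L\ge x-x^2/(4L)$ for $x>L$. Therefore, for every real $x$,
\[ c(|x-1|)-c(|x|)\ \le\ 1-h'(x)+\frac12\ \le\ \frac32-x+\frac{x^2}{4L}\,. \]
We sum this over the coordinates of $e(y)$, take expectations, and use Lemma~\ref{l:average} with $\alpha=1$. This gives
\[ U(R)-U(R-1)\ \ge\ R-\frac{3n}{2}-\frac{\rho R^2}{4Ln}\,. \]
We add these inequalities for $R=1,\ldots,6n$. Since $\sum R\ge18n^2$, $\sum R^2\le108n^3$, and $U(0)\ge0$,
\[ 9n^2-\frac{27\rho n^2}{L}\ \le\ U(6n)\ \le\ 6n\sqrt\rho+18\rho n\ \le\ 24\rho n\,. \]
Hence $9\le51\rho/\min\{L,n\}$, and $\min\{L,n\}\le6\rho$. As $n\ge d$, we conclude that $\min\{\kappa,d\}\le6\rho+1\le7\rho$.
\qed\end{proof}

The lemma also separates deterministic from randomized mechanisms for {\sc Max Error}. A deterministic mechanism that is strategyproof for linear costs is strategyproof for all cost functions. If it has ratio $\rho$ for {\sc Max Error} on $V^*$, then $\|e(y)\|^2\le n(\rho R/n)^2=\rho^2\,\SE^*(y)$. Lemma~\ref{l:lb-steep} with $\kappa=d$ then gives $\rho\ge\sqrt{d/7}$.

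\section{The {\sc Pin and Sample} Mechanism}
\label{s:pin}

{\sc Equal Shift} moves all predictions by an amount dictated by the worst error. If most agents can be fitted almost exactly, this is very costly for {\sc Squared Error}. The mechanism also needs to know $c$. There is, however, a simple lottery, resembling that of \cite{FT16} for linear costs, that works for all subadditive costs at once. Suppose that a fair coin chooses between two predictions for an agent, one of which is his own report. A lie of size $\delta$ costs him $c(\delta)$ in that outcome. If it moves the other prediction by at most $\delta$, it saves him at most $c(\delta)$ there.

A model with $d$ parameters cannot, in general, match the reports of half of the agents. We therefore create this balance on a small scale. Each agent will be fitted exactly with a probability proportional to his leverage score, and will be able to move his prediction at all only with a smaller probability.

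Let $V$ be a subspace of $\reals^n$. We may assume that its dimension is exactly $d\ge1$, and we let $H$ be the orthogonal projection onto $V$. Given $\kappa$, we set
\[ k=0\ \text{ if } d+1\le60\kappa\,,\qquad\text{and}\qquad k=\Big\lfloor\frac{d}{24\kappa+1}\Big\rfloor\ \text{ otherwise.} \]
The mechanism maintains a model $g\in V$ and a subspace $W\subseteq V$ of directions that are still free. We write $P$ for the orthogonal projection onto the current $W$. Starting from $g=0$ and $W=V$, it proceeds as follows:

\begin{description}
\item[Step 1] While $\dim W>k$, it chooses an agent $i$ with probability $P_{ii}/\dim W$ and \emph{pins} him. That is, it adds $\frac{y_i-g_i}{P_{ii}}P\one_i$ to $g$, and then replaces $W$ by $\{w\in W: w_i=0\}$.

\item[Step 2] While $W\ne\{0\}$, it performs rounds $j=0,1,2,\ldots$ In round $j$, let $a_j=2^{j+1}$.
\begin{itemize}
\item Each agent $i$ is \emph{sampled} independently with probability $p_i=\min\{1,4a_jP_{ii}\}$. Let $Z$ be the diagonal matrix with $Z_{ii}=1/p_i$ if $i$ is sampled, and $Z_{ii}=0$ otherwise.
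\item The operator $G=PZP$ on $W$ is diagonalized. Let $W'$ be spanned by its eigenvectors with eigenvalue below $1/2$, and $W''$ by the remaining ones. Let $G^\dagger$ be the inverse of $G$ on $W''$, and zero on the orthogonal complement of $W''$ in $\reals^n$.
\item It adds $G^\dagger Z(y-g)$ to $g$, and then replaces $W$ by $W'$.
\end{itemize}

\item[Step 3] It outputs $g$.
\end{description}

Each round fits the directions that its sample covers well, and passes the other directions on to the next round. We stress that the pinned agents, the samples, and all subspaces depend only on $V$ and on the random choices, and never on the reports. We analyze the two steps separately, and then deduce strategyproofness and the ratio. Together with Lemma~\ref{l:lb-steep}, this proves:

\begin{theorem}\label{th:pin}
For every integer $\kappa\ge1$, {\sc Pin and Sample} is strategyproof for all cost functions in $\C_\kappa$, and has a ratio of at most $\min\{60\kappa,d+1\}$ for {\sc Squared Error}. Hence the best ratio of a mechanism for linear regression with $d$ parameters that is strategyproof for $\C_\kappa$ is $\Theta(\min\{\kappa,d\})$.
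\end{theorem}

In both steps, we track the vector $r=(I-P)(y-g)$. It is the error of the least squares fit within the affine space $g+W$. Initially $\|r\|^2=\SE^*(y)$, and at the end $r=y-g$.

\subsection{Step 1: Pinning the Agents}

Once an agent $i$ is pinned, we have $g_i=y_i$, and all vectors in $W$ vanish at $i$. Later updates add vectors of $W$ to $g$, so the output fits his report exactly. He cannot be pinned again, since now $P_{ii}=0$.

\begin{lemma}\label{l:pin}
Agent $i$ is pinned with probability $\frac{d-k}{d}H_{ii}$. At the end of Step~1,
\[ \Exp[P]=\frac kd\,H\qquad\text{and}\qquad\Exp\|r\|^2\le\frac{d+1}{k+1}\,\SE^*(y)\,. \]
\end{lemma}

\begin{proof}
We condition on the state before an iteration with $\dim W=m$. Pinning $i$ changes the projection to $P'=P-P\one_i\one_i^TP/P_{ii}$. Since $P\one_i=0$ whenever $P_{ii}=0$,
\[ \Exp[P']=P-\frac1m\sum_iP\one_i\one_i^TP=\frac{m-1}{m}\,P\,. \]
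By induction, the unconditional expectation of $P$ at dimension $m$ is $(m/d)H$. So in each of the $d-k$ iterations, agent $i$ is pinned with probability $H_{ii}/d$, and these events are disjoint.

The points of $g+W$ are the vectors $y-r+w$ with $w\in W$, and their squared error is $\|r\|^2+\|w\|^2$. Pinning $i$ imposes the constraint $w_i=r_i$, under which the minimum of $\|w\|^2$ is $r_i^2/P_{ii}$. The new error vector $r'$ thus satisfies
\[ \Exp\|r'\|^2=\|r\|^2+\sum_{i:P_{ii}>0}\frac{P_{ii}}{m}\cdot\frac{r_i^2}{P_{ii}}\ \le\ \frac{m+1}{m}\,\|r\|^2\,. \]
The product of these factors over $m=k+1,\ldots,d$ is $(d+1)/(k+1)$.
\qed\end{proof}

For even $d$, stopping at $k=d/2$ and then taking the least squares fit in $g+W$ gives the ratio $\rho_d$, which is the guarantee of \cite{HPMTC26} for linear costs. That fit, however, lets an agent of small leverage move his prediction in almost every outcome. With a concave cost, he can exploit this by a large lie, as in the example of Section~\ref{s:intro}. Step~2 removes this possibility.

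\subsection{Step 2: Sampling the Remaining Directions}

We fix the outcome of Step~1. In the next lemma, $g_0$, $W_0$, and $P_0$ denote the values of $g$, $W$, and $P$ at the start of Step~2, and all expectations are over Step~2 only. We let
\[ \Gamma=\prod_{j\ge0}\Big(1+\frac1{a_j}\Big)\ \le\ \frac32\cdot\frac54\cdot\frac98\cdot\frac{17}{16}\cdot e^{1/16}\ <\ 2.39\,. \]

\begin{lemma}\label{l:sample}
Step~2 terminates with probability $1$. The output is $g_0+L(y-g_0)$, where $L$ is a random matrix that does not depend on the reports and has its range in $W_0$. Moreover,
\begin{itemize}
\item[(i)] $\Exp\|z-Lz\|^2\le\Gamma\,\|z-P_0z\|^2$ for every $z\in\reals^n$, and
\item[(ii)] $\Exp\big[\lceil|L_{ii}|\rceil\big]\le24\,(P_0)_{ii}$ for every agent $i$.
\end{itemize}
\end{lemma}

\begin{proof}
We first analyze round $j$, conditioned on the previous rounds. Let $P$ and $P'$ be the projections onto $W$ and $W'$, and let $v_i=P\one_i$. The sums below range over the agents with $p_i>0$, since the others have $v_i=0$. For these agents, the variables $Z_{ii}-1$ are independent, with mean $0$ and variance $1/p_i-1$. By the choice of $p_i$,
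\begin{equation}\label{eq:variance}
\Big(\frac1{p_i}-1\Big)\|v_i\|^2\le\frac1{4a_j}\,.
\end{equation}

\smallskip\noindent{\em The free subspace shrinks.}
We have $G-P=\sum_i(Z_{ii}-1)v_iv_i^T$. By (\ref{eq:variance}),
\[ \Exp[(G-P)^2]=\sum_i\Big(\frac1{p_i}-1\Big)\|v_i\|^2\,v_iv_i^T\ \preceq\ \frac{P}{4a_j}\,. \]
The subspace $W'$ is spanned by eigenvectors of $G-P$ with eigenvalue below $-1/2$. Hence $P'\preceq4(G-P)^2$, and
\begin{equation}\label{eq:shrink}
\Exp[P']\preceq P/a_j\,.
\end{equation}

\smallskip\noindent{\em The error grows slowly.}
Let $z=y-g=Pz+r$, and let $Q=P-P'$ be the projection onto $W''$. Since $G^\dagger=G^\dagger P$ and $G^\dagger G=Q$, the update to $g$ is
\[ G^\dagger Zz=Qz+G^\dagger PZr\,. \]
This vector lies in $W''$, and $(I-P')z=r+Qz$. So the new error vector is $r'=r-G^\dagger PZr$. The two terms are orthogonal, and $G^\dagger$ has norm at most $2$, so that $\|r'\|^2\le\|r\|^2+4\|PZr\|^2$. Since $Pr=0$, we have $PZr=\sum_i(Z_{ii}-1)r_iv_i$. By (\ref{eq:variance}), $\Exp\|PZr\|^2\le\|r\|^2/(4a_j)$. Therefore,
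\begin{equation}\label{eq:grow}
\Exp\|r'\|^2\le\Big(1+\frac1{a_j}\Big)\|r\|^2\,.
\end{equation}

We now combine the rounds, treating those after termination as rounds that change nothing. Let $P_j$ be the projection at the start of round $j$. By (\ref{eq:shrink}),
\begin{equation}\label{eq:decay}
\Exp[P_j]\preceq\frac{P_0}{a_0\cdots a_{j-1}}\,.
\end{equation}
Taking traces, round $j$ takes place with probability at most $k/(a_0\cdots a_{j-1})$, which proves termination.

At the start of round $j$, we have $g=g_0+L_j(y-g_0)$, where $L_0=0$ and
\begin{equation}\label{eq:recursion}
L_{j+1}=L_j+G^\dagger Z(I-L_j)\,,
\end{equation}
with the matrices $G^\dagger$ and $Z$ of round $j$. The final matrix $L$ thus depends only on the samples and has its range in $W_0$. Inequality (\ref{eq:grow}) holds for an arbitrary initial vector $z$ in place of $y-g_0$. As $\|r\|$ never decreases, monotone convergence gives (i).

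For (ii), we write $\lambda=(P_0)_{ii}$ and use that
\[ \Exp\big[\lceil|L_{ii}|\rceil\big]\le\Prob[L_{ii}\ne0]+\Exp[L_{ii}^2]\,. \]
If agent $i$ is never sampled, then $L\one_i=0$, by induction on (\ref{eq:recursion}). So by (\ref{eq:decay}),
\[ \Prob[L_{ii}\ne0]\ \le\ \sum_{j\ge0}\frac{4a_j\lambda}{a_0\cdots a_{j-1}}=4\lambda\Big(2+2+1+\frac14+\frac1{32}+\frac1{512}+\cdots\Big)\ \le\ 21.2\,\lambda\,. \]
Since $L\one_i\in W_0$, we have $\|\one_i-L\one_i\|^2=(1-\lambda)+\|P_0\one_i-L\one_i\|^2$. Thus (i), applied to $z=\one_i$, gives $\Exp\|P_0\one_i-L\one_i\|^2\le(\Gamma-1)(1-\lambda)$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[ \big(\Exp\|L\one_i\|^2\big)^{1/2}\ \le\ \sqrt\lambda+\sqrt{(\Gamma-1)(1-\lambda)}\ \le\ \sqrt\Gamma\,. \]
Finally, $L_{ii}=\langle P_0\one_i,L\one_i\rangle$, and so $\Exp[L_{ii}^2]\le\lambda\,\Exp\|L\one_i\|^2\le\Gamma\lambda$. As $21.2+\Gamma<24$, this proves (ii).
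\qed\end{proof}

\subsection{Strategyproofness}

\begin{lemma}\label{l:pin-sp}
{\sc Pin and Sample} is strategyproof for every $c\in\C_\kappa$.
\end{lemma}

\begin{proof}
Suppose that agent $i$ reports $y_i+\delta$ instead of $y_i$. The random choices do not depend on the reports, so we can compare the two runs under the same choices. All expected costs are finite, because $c(z)\le\kappa\,c(1)(z+1)$ and the errors have finite second moments.

\smallskip\noindent{\em Case where $i$ is pinned.}
His prediction equals his report in both runs, so his cost rises from $0$ to $c(|\delta|)$.

\smallskip\noindent{\em Case where $i$ is not pinned.}
Step~1 does not read his report, so $g_0$ is the same in both runs. His prediction therefore moves by exactly $L_{ii}\delta$. Let $z$ and $z'$ be his absolute errors under the truth and under the lie, and let $m=\lceil|L_{ii}|\rceil$. Then $z\le z'+m|\delta|$. Applying the steepness inequality $m$ times, we get
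\[ c(z)\le c(z')+\kappa\,m\,c(|\delta|)\,. \]

By Lemma~\ref{l:pin}, the expected loss from the first case is $\frac{d-k}{d}H_{ii}\,c(|\delta|)$. By Lemmas~\ref{l:sample}(ii) and~\ref{l:pin}, the expected gain from the second case is at most
\[ 24\kappa\,\Exp[(P_0)_{ii}]\,c(|\delta|)=24\kappa\,\frac kd\,H_{ii}\,c(|\delta|)\,. \]
Our choice of $k$ ensures that $24\kappa k\le d-k$. Hence the gain does not exceed the loss.
\qed\end{proof}

\subsection{Approximation Ratio}

\begin{lemma}\label{l:pin-ratio}
{\sc Pin and Sample} has a ratio of at most $\min\{60\kappa,d+1\}$ for {\sc Squared Error}.
\end{lemma}

\begin{proof}
If $d+1\le60\kappa$, then $k=0$ and Step~2 does nothing, so Lemma~\ref{l:pin} gives the ratio $d+1$. Otherwise, $k+1\ge(d+1)/(24\kappa+1)$, because $24\kappa+1$ is an integer. We apply Lemma~\ref{l:sample}(i) to $z=y-g_0$, and then Lemma~\ref{l:pin}. The ratio is at most
\[ \Gamma\cdot\frac{d+1}{k+1}\ \le\ 2.39\,(24\kappa+1)\ \le\ 60\kappa\,. \]
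\qed\end{proof}

\section{Open Problems}
\label{s:open}

Our bounds for {\sc Squared Error} are tight only up to a constant factor. For concave costs, the best dimension-free ratio lies between $2$ and $60$, and we do not know whether it is larger than for linear costs. Moreover, Theorem~\ref{th:pin} determines the worst case over $\C_\kappa$, and not the best ratio for each individual cost function. In particular, the costs $z^q$ with $q>1$ have infinite steepness, and we leave open whether any of them with $q\ne2$ admits a constant ratio when $q$ is public.

For {\sc Max Error}, the gap between $\rho_d$ and $2$ remains for each fixed $d\ge2$. It would also be interesting to remove the need for an intercept, or for a public cost function, and to treat the $L_p$ norms between our two objectives. Finally, we do not know whether a group strategyproof mechanism can achieve a ratio independent of $d$ for {\sc Squared Error}.

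\end{document}
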